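# Spectra of Random Contractions: Determinantal Statistics on Mesoscopic Scales for Any Number of Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Resonances of open quantum maps with broken time-reversal invariance are modelled by the eigenvalues of $A=U\sqrt{1-T}$, where $U$ is an $N\times N$ Haar unitary matrix and $T$ is fixed and has rank $M$. We prove that the eigenvalues in a sector of angle $\theta$ are within $C\sqrt\theta\,\ln^2N$, in total variation, of an explicit determinantal point process. The bound holds for every $N$ and every $M\le N$. The constant depends only on how close the non-ideal transmission coefficients come to unity. The determinantal description, derived earlier for a fixed number of eigenvalues and a fixed number of channels, thus extends to sectors holding $o(N/\ln^4N)$ eigenvalues and to any number of channels. For fixed $M$ the kernel reduces to that of weakly non-Hermitian random matrices.

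---

An open linear system with discrete time and no incoming signal evolves by $\Psi(n+1)=A\Psi(n)$. Probability can only leave the inner region, so $A$ is a contraction. The nonzero eigenvalues $T_1,\dots,T_M$ of $T=1-A^\dagger A$ are the transmission coefficients of the open channels, and the complex eigenvalues of $A$ are the resonances. If the inner motion is chaotic and time-reversal invariance is broken, the standard model is

$$A=U\sqrt G,\qquad G=1-T,\tag{1}$$

with $U$ Haar distributed on $U(N)$.

For ideal channels, $T_c=1$, Życzkowski and Sommers [1] showed that the nonzero eigenvalues form a determinantal process. Fyodorov and Sommers [2] found the joint density for general $T$ and wrote the $n$-point correlation functions as $M$-fold integrals of determinants. In the limit $N\gg M,n$ they obtained a single determinant, the one known from finite-rank deformations of the GUE [3]. Reviews are given in [4].

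Less is known outside that limit. The mean density is available for arbitrary singular values [5,6]. Kieburg and Kösters [7] related the joint densities of eigenvalues and singular values, and identified ensembles with *random* singular values whose eigenvalues are determinantal. For $M$ comparable with $N$, the single ring theorem [8] and its local version [9] control the density almost down to the eigenvalue spacing, but do not give the correlations. The crossover from few to many channels has recently been studied numerically [10].

Our aim is to remove both restrictions, on $M$ and on $n$, from the determinantal description. It cannot hold for the whole spectrum, because $|\det A|$ is not random. We show that it holds for the complete joint law of the eigenvalues in any sector of angle $\theta\ll1/\ln^4N$.

Let $r$ be the rank of $G$, and let $P$ be the law of the $r$ nonzero eigenvalues of $A$, taken in random order. We assume that $G$ is not a multiple of the identity and that its nonzero eigenvalues lie in $[1/\kappa,1]$. Thus each channel is either ideal or has $T_c\le1-1/\kappa$. The $T_c$ may depend on $N$ and may be arbitrarily small. Constants $C$, and those implied by $O(\cdot)$, depend only on $\kappa$.

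Write $\sigma$ for the uniform probability measure on a complex unit sphere. Let $B(t)$ be the density of $v^\dagger Gv$ under $\sigma$, which is the B-spline with knots at the eigenvalues of $G$ [11]. Put

$$w(t)=t^{1-r}B(t),\qquad h_k=\int t^{1-k}B(t)\,dt,\quad k=1,\dots,r.\tag{2}$$

For $M<N$ equivalent channels, for example, $B(t)\propto(1-t)^{M-1}(t-1+T_1)^{N-M-1}$ on $(1-T_1,1)$. We compare $P$ with the Coulomb gas

$$Q(dz)=\frac{|\Delta(z)|^2}{r!}\prod_{k=1}^r\frac{w(|z_k|^2)\,d^2z_k}{\pi h_k},\tag{3}$$

where $\Delta$ is the Vandermonde determinant. This gas is determinantal, with the projection kernel

$$K(z,z')=\frac1\pi\sqrt{w(|z|^2)\,w(|z'|^2)}\;\sum_{k=1}^r\frac{(z\bar z')^{r-k}}{h_k}.\tag{4}$$

For a Borel set $D$, let $P_D$ and $Q_D$ be the laws of the configuration of points in $D$, and set

$$\chi(D)=\int\frac{(dP_D-dQ_D)^2}{dP_D+dQ_D}.\tag{5}$$

**Our main result is that for all $N\ge2$ and all disjoint Borel sets $D_1,\dots,D_m$,**

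$$\sum_{i=1}^m\chi(D_i)\le C\ln^4N.\tag{6}$$

Both laws are rotation invariant, and a sector of angle $\theta$ has at least $\pi/\theta$ disjoint rotated copies. By the Cauchy–Schwarz inequality, every event $\mathcal E$ determined by the points in the sector therefore satisfies

$$|P(\mathcal E)-Q(\mathcal E)|\le C\sqrt\theta\,\ln^2N\,\sqrt{P(\mathcal E)+Q(\mathcal E)}.\tag{7}$$

The sector includes all radii, so the bulk and both edges are covered together. No limiting distribution of the $T_c$ is assumed.

The proof has two parts. We show that after one point is deleted, the relative entropy of $P$ with respect to $Q$ is $O(\ln^4N)$. We then show that disjoint regions must share this amount between them. For independent variables such sharing is a classical route to conditional limit theorems [12]. Here it requires a separate inequality for determinantal processes. We write $\mathcal D(\cdot\|\cdot)$ for relative entropy, $H$ for differential entropy and $I$ for mutual information.

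We begin with the joint density, in a form equivalent to that of [2,7]. Consider an invertible $r\times r$ random matrix $A$ whose law is invariant under left and right multiplication by unitary matrices. Its *pivots* $t_1,\dots,t_r$ are the ratios of consecutive leading principal minors of $A^\dagger A$. Denote their law by $p$. Then

$$p(dt)=\prod_kt_k^{r-k}\,\nu(dt),\qquad P(dz)=\frac{|\Delta(z)|^2}{r!}\,\nu(dt)\prod_k\frac{d\phi_k}{2\pi},\qquad z_k=\sqrt{t_k}\,e^{i\phi_k},\tag{8}$$

with one and the same permutation-symmetric measure $\nu$.

To see this when $A$ has a density, compare the Schur decomposition $A=V(Z+R)V^\dagger$ with the QR decomposition $A=V(Z+R)$. Here $Z=\mathrm{diag}(z_k)$ and $R$ is strictly upper triangular. The Jacobians are $|\Delta(z)|^2$ and $\prod_k|z_k|^{2(r-k)}$, respectively. In both cases the density is evaluated at $Z+R$, and its integral over $R$ defines $\nu$. It is symmetric because the eigenvalues may be ordered at random in the Schur form. The normalizations agree because the phase average of $|\Delta|^2$ is the permanent of $(t_j^{r-k})$. Fixed singular values follow by a weak limit, and arbitrary invariant laws by mixing.

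The gas $Q$ also has the form (8), with $\nu$ a product measure. The role of $p$ is played by the product $q$ of the densities $q_k(t)=t^{1-k}B(t)/h_k$.

Let $P^-$ and $Q^-$ be the laws of $z_1,\dots,z_{r-1}$. Let $p^{(k)}$ and $q^{(k)}$ be the marginals of $p$ and $q$ with $t_k$ omitted. Expand $\Delta=\sum_k\pm z_r^{r-k}\Delta_k$ and integrate over $z_r$. This gives $P^-=r^{-1}\sum_kP^{(k)}$, where

$$P^{(k)}=\frac{|\Delta_k|^2}{(r-1)!}\,\nu_k(dt)\prod_{j<r}\frac{d\phi_j}{2\pi},\qquad \nu_k=\int t_r^{r-k}\,\nu(\,\cdot\,,dt_r).$$

The same holds for $Q^-$. The derivative $dP^{(k)}/dQ^{(k)}$ is a symmetric function of the $t_j$ and coincides with $dp^{(k)}/dq^{(k)}$. Symmetric functions have the same mean under $P^{(k)}$ and $p^{(k)}$, again by the permanent formula. Convexity of relative entropy now gives

$$\mathcal D(P^-\|Q^-)\le\max_k\mathcal D(p^{(k)}\|q^{(k)}).\tag{9}$$

The first part of the proof consists in showing that

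$$\max_k\mathcal D(p^{(k)}\|q^{(k)})\le C\ln^4N.\tag{10}$$

Assume for the moment that there are no ideal channels, so that $r=N$. Denote the eigenvalues of $G$ by $\mu_i$. The spectrum of (1) has the same law as that of $U\sqrt GV$, with $V$ an independent Haar matrix. Let $v_k$ be the columns of $V$, let $F_k$ be the span of the first $k$ of them, and let $G_F$ be the compression of $G$ to a subspace $F$. By Cramer's rule,

$$s_k:=\frac1{t_k}=\frac{\det G_{F_{k-1}}}{\det G_{F_k}}=v_k^\dagger\,G_{F_k}^{-1}\,v_k.\tag{11}$$

Given $F_k,\dots,F_N$, the vector $v_k$ is uniform on the sphere of $F_k$. All $s_k$ lie in an interval of length $\delta=1/\mu_{\min}-1/\mu_{\max}$.

For $k\ge2$ the conditional density $\rho_F$ of $s_k$ given $F_k=F$ is a B-spline. It is unimodal and bounded by $(k-1)/\delta_F$, where $\delta_F$ is the spread of the eigenvalues of $G_F^{-1}$ [11]. We have $\delta_F\ge2|v_2^\dagger Gv_1|$. Given $v_1$, the quantity $|v_2^\dagger Gv_1|$ is $|(G-t_1)v_1|$ times the modulus of a coordinate of a uniform unit vector in $\mathbb C^{N-1}$. In turn, $|(G-t_1)v_1|$ is at least $(\mu_{\max}-\mu_{\min})/2$ times the smaller modulus of the two coordinates of $v_1$ belonging to $\mu_{\max}$ and $\mu_{\min}$. The inverse modulus of a coordinate has mean $O(\sqrt N)$. Hence

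$$\mathbb E[\delta\max\rho_F]\le CN^2,\qquad \ln\delta-\ln(CN^2)\le H(s_k|F_k)\le H(s_k)\le\ln\delta,\tag{12}$$

where the lower entropy bound uses Jensen's inequality. In particular, $I(t_k;F_k)\le C\ln N$ and $H(t_1)-H(t_k)\le C\ln N$.

Let $p_l$ be the law of $t_l$. Then

$$\mathcal D(p^{(k)}\|q^{(k)})=-H(p^{(k)})+\sum_{l\ne k}\big[H(t_l)+\mathcal D(p_l\|q_l)\big].$$

Since $\prod_lt_l=\det G$, the change of variables from $p^{(1)}$ to $p^{(k)}$ has Jacobian $t_1/t_k$, and so $|H(p^{(k)})-H(p^{(1)})|\le\ln\kappa$. The pivots $t_{l+1},\dots,t_N$ are functions of $F_l,\dots,F_N$, so the chain rule gives $H(p^{(1)})\ge\sum_{l\ge2}H(t_l|F_l)$. Finally, $p_1=q_1$. Therefore

$$\mathcal D(p^{(k)}\|q^{(k)})\le C\ln N+\sum_{l=2}^N\big[\mathcal D(p_l\|q_l)+I(t_l;F_l)\big].\tag{13}$$

To estimate the two kinds of terms we use standard moment bounds for a uniform unit vector $\xi\in\mathbb C^d$. If $X$ is Hermitian and traceless, $x\in\mathbb C^d$ and $\ell\ge2$, the $L^\ell$ norms satisfy

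$$\|\xi^\dagger X\xi\|_\ell\le C\ell\,\|X\|_{\rm HS}/d,\qquad \big\||x^\dagger\xi|^2\big\|_\ell\le C\ell\,|x|^2/d.\tag{14}$$

These follow from the corresponding Gaussian bounds, because the direction and the length of a standard Gaussian vector are independent.

Consider first $\mathcal D(p_k\|q_k)$ for $k\ge2$. Given $F_k=F$, the direction $v$ of $G_F^{-1/2}v_k$ has density $\det G_F\,(v^\dagger Gv)^{-k}$ on the sphere of $F$, and $t_k=v^\dagger Gv$. We average over all $F$ containing $v$.

The mean of the $k$-th exterior power of the projector onto $F$ is proportional to the projector onto $v\wedge\bigwedge^{k-1}v^\perp$. In the eigenbasis of $G$, the diagonal entry of this projector for an index set $\mathcal I$ is $\sum_{i\in\mathcal I}|v_i|^2$. Thus the mean of $\det G_F$ is proportional to $v^\dagger\tilde Gv$, where $\tilde G$ is diagonal with entries $\mu_i\,e_{k-1}(\mu_j:j\ne i)$ and $e_{k-1}$ is the elementary symmetric polynomial. The ratio of the entries $i$ and $j$ lies between $1$ and $\mu_i/\mu_j$, so we may rescale to $1\le\tilde G\le\kappa$.

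Now $q_k$ is the law of $v^\dagger Gv$ under $\sigma_k\propto(v^\dagger Gv)^{1-k}\sigma$. The law $p_k$ is obtained by inserting the further weight $\Lambda=v^\dagger\tilde Gv/v^\dagger Gv\ge1$. Bounding relative entropy by the $\chi^2$ divergence gives $\mathcal D(p_k\|q_k)\le\mathrm{Var}_{\sigma_k}\Lambda$.

The identity

$$x^{1-k}\propto\int_0^1\frac{\beta^{k-2}(1-\beta)^{N-k}}{(1-\beta+\beta x)^N}\,d\beta$$

represents $\sigma_k$ as a mixture over $\beta$ of the directions of $G_\beta^{-1/2}\xi$, where $G_\beta=1-\beta+\beta G$. Given $\beta$, put $\bar\Lambda(\beta)=\mathrm{Tr}\,\tilde GG_\beta^{-1}/\mathrm{Tr}\,GG_\beta^{-1}$. Then

$$\Lambda-\bar\Lambda=\frac{\xi^\dagger(\tilde G-\bar\Lambda G)G_\beta^{-1}\xi}{\xi^\dagger GG_\beta^{-1}\xi}.$$

The matrix in the numerator is bounded and traceless, and the denominator is at least $1/\kappa$. By (14) the mean square is $O(1/N)$.

In the variable $x=\ln[\beta/(1-\beta)]$ the mixing density is proportional to $e^{-\mathcal V}$, with $\mathcal V=\ln\det(1+e^xG)-(k-1)x$. Here $\mathcal V''\ge N\beta(1-\beta)/\kappa$. The Brascamp–Lieb inequality $\mathrm{Var}\,f\le\mathbb E[f'^2/\mathcal V'']$ [13] gives $\mathrm{Var}\,\beta\le\kappa/4N$. Since $\bar\Lambda$ has a bounded derivative, we obtain

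$$\mathcal D(p_k\|q_k)\le C/N.\tag{15}$$

The mutual information is the harder term. Klartag and Regev [14] showed that a uniformly random hyperplane samples any subset of the sphere accurately, provided the subset is not too small. We need a version of this for hyperplanes that are not uniformly distributed.

Let $1\le\Sigma\le\kappa$ be a $d\times d$ matrix and $y$ a centred complex Gaussian vector with covariance $\Sigma$. For a Borel subset $\mathcal A$ of the unit sphere, let $\omega(y)$ be the fraction of the sphere of $y^\perp$ that lies in $\mathcal A$. We claim that

$$\frac{\sigma(\mathcal A)}\kappa\le\mathbb E\omega\le\kappa\,\sigma(\mathcal A),\qquad \mathrm{Var}\,\omega\le\frac{C\ell^2\sigma(\mathcal A)^2}{d^2},\tag{16}$$

where the second bound holds if $2\le\ell\le(d-1)/4$ and $\sigma(\mathcal A)\ge e^{-\ell}$.

A coordinate of $\xi$ has density $(d-1)/\pi$ at zero, so

$$\omega(y)=\frac{\pi|y|^2}{d-1}\int_{\mathcal A}\delta^{(2)}(\xi^\dagger y)\,\sigma(d\xi).$$

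Set $S=\mathrm{Tr}\,\Sigma$, $a=\xi^\dagger\Sigma\xi$, $\eta=\Sigma^{1/2}\xi/\sqrt a$ and $b=\eta^\dagger\Sigma\eta$. Primes refer to a second vector $\xi'$. Let $\gamma=\eta^\dagger\eta'$ and $\gamma_1=\eta^\dagger\Sigma\eta'$. Let $\Pi$ project onto the span of $\eta$ and $\eta'$, and put $\Sigma_\perp=(1-\Pi)\Sigma(1-\Pi)$. Conditioning $y$ on one or two linear constraints gives

$$\mathbb E\omega=\int_{\mathcal A}\frac{S-b}{(d-1)a}\,d\sigma,\qquad \mathbb E\omega^2=\iint_{\mathcal A\times\mathcal A}\frac{(\mathrm{Tr}\,\Sigma_\perp)^2+\mathrm{Tr}\,\Sigma_\perp^2}{(d-1)^2aa'(1-|\gamma|^2)}\,d\sigma\,d\sigma'.\tag{17}$$

The first bound in (16) follows because $a$ and $(S-b)/(d-1)$ lie in $[1,\kappa]$.

For the second bound, note that $(1-|\gamma|^2)\,\mathrm{Tr}\,\Pi\Sigma=b+b'-2\,\mathrm{Re}\,\bar\gamma\gamma_1$ and $\mathrm{Tr}\,\Pi\Sigma\le2\kappa$. The numerator in the double integral therefore equals

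$$S^2-2S(b+b')+\mathrm{Tr}\,\Sigma^2+O(1+d|\gamma|^2+d|\gamma_1|^2).$$

Multiply it by $(1-|\gamma|^2)^{-1}=1+|\gamma|^2+|\gamma|^4/(1-|\gamma|^2)$ and subtract $(S-b)(S-b')$. The leading terms combine to

$$S^2|\gamma|^2-S(b+b')+\mathrm{Tr}\,\Sigma^2=\mathrm{Tr}\,(S\eta\eta^\dagger-\Sigma)(S\eta'\eta'^\dagger-\Sigma).$$

With $\mathcal R=1+d|\gamma_1|^2+d^2|\gamma|^4/(1-|\gamma|^2)$, we conclude that

$$(d-1)^2\,\mathrm{Var}\,\omega\le\Big\|\int_{\mathcal A}\frac{S\eta\eta^\dagger-\Sigma}{a}\,d\sigma\Big\|_{\rm HS}^2+C\iint_{\mathcal A\times\mathcal A}\mathcal R\,d\sigma\,d\sigma'.\tag{18}$$

Pair the matrix in the first term with a Hermitian $X$ of unit Hilbert–Schmidt norm. The integrand becomes $\xi^\dagger X'\xi/a^2$, where $X'=S\Sigma^{1/2}X\Sigma^{1/2}-\mathrm{Tr}(X\Sigma)\,\Sigma$ is traceless and $\|X'\|_{\rm HS}\le Cd$. By Hölder's inequality and (14), the integral is at most $C\ell\,\sigma(\mathcal A)^{1-1/\ell}\le Ce\,\ell\,\sigma(\mathcal A)$.

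For the second term we use

$$|\gamma|\le|\xi^\dagger\Sigma\xi'|,\qquad|\gamma_1|\le|\xi^\dagger\Sigma^2\xi'|,\qquad 1-|\gamma|^2\ge(1-|\xi^\dagger\xi'|^2)/\kappa.$$

Also $\mathbb E(1-|\xi^\dagger\xi'|^2)^{-2\ell}=(d-1)/(d-1-2\ell)\le2$. Together with (14) this gives $\|\mathcal R\|_\ell\le C\ell^2$. Hölder's inequality then bounds the second term by $C\ell^2\sigma(\mathcal A)^2$, which proves (16).

We apply this to $I(t_k;F_k)$ for $20\ln N\le k<N$. Divide the range of $s_k$ into $N^3$ equal cells $J$. Let $\omega_J(F)$ be the probability of $J$ given $F_k=F$, and put $\bar\omega_J=\mathbb E\omega_J$.

Realize $F$ as the span of $k$ independent Gaussian vectors. Resampling one of them produces a subspace $F'$. Each of $F$ and $F'$ is a uniform hyperplane in the $(k+1)$-dimensional space $F^+=F+F'$, conditionally on $F^+$. The Efron–Stein inequality [15] and the triangle inequality give

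$$\mathrm{Var}\sqrt{\omega_J}\le\frac k2\,\mathbb E\Big(\sqrt{\omega_J(F)}-\sqrt{\omega_J(F')}\Big)^2\le2k\,\mathbb E\Big(\sqrt{\omega_J}-\sqrt{\mathbb E[\omega_J|F^+]}\Big)^2.\tag{19}$$

Fix $F^+$, put $\Sigma=G_{F^+}^{-1}$, and write $F=u^\perp$ with $u$ a standard Gaussian vector in $F^+$. For $y=\Sigma^{1/2}u$ we have $y^\perp=\Sigma^{-1/2}F$. Comparing Rayleigh quotients shows that the compression of $\Sigma$ to $y^\perp$ has the same eigenvalues as $G_F^{-1}$. By (11), $\omega_J$ is therefore the quantity $\omega(y)$ for the set $\mathcal A_J=\{\xi:\xi^\dagger\Sigma\xi\in J\}$.

Take $d=k+1$ and $\ell=5\ln N$ in (16). If $\sigma(\mathcal A_J)\ge N^{-5}$, the conditional mean square on the right of (19) is at most $\mathrm{Var}\,\omega/\mathbb E\omega\le C\sigma(\mathcal A_J)\ln^2N/k^2$. Otherwise it is at most $2\mathbb E\omega\le2\kappa N^{-5}$. The sets $\mathcal A_J$ partition the sphere, so

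$$\sum_J\mathrm{Var}\sqrt{\omega_J}\le C\ln^2N/k.$$

The mutual information between $F$ and the cell is $\sum_J\mathbb E[\omega_J\ln(\omega_J/\bar\omega_J)]$. Use the elementary inequalities

$$x\ln x-x+1\le C(1+\ln_+x)(\sqrt x-1)^2,\qquad \mathbb E(\sqrt{\omega_J}-\sqrt{\bar\omega_J})^2\le2\,\mathrm{Var}\sqrt{\omega_J}.$$

A cell with $\bar\omega_J\ge N^{-5}$ then contributes at most $C\ln N\;\mathrm{Var}\sqrt{\omega_J}$. Any other cell contributes at most $\bar\omega_J\ln(1/\bar\omega_J)\le5N^{-5}\ln N$.

Passing from the cell to $s_k$ itself adds at most $\mathbb E\,\mathcal D(\rho_F\|\tilde\rho_F)$, where $\tilde\rho_F$ is $\rho_F$ averaged over each cell. Indeed, averaging over cells can only increase the unconditional entropy. On one cell, $\int(\rho_F-\tilde\rho_F)^2/\tilde\rho_F$ is at most the cell length times the oscillation of $\rho_F$. By unimodality and (12), the added amount is at most $2N^{-3}\,\mathbb E[\delta\max\rho_F]\le C/N$. Thus

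$$I(t_k;F_k)\le C\ln^3N/k.\tag{20}$$

For $k<20\ln N$ this already follows from (12), and for $k=N$ the left side vanishes. Inserting (15) and (20) in (13) proves (10) when $r=N$.

Ideal channels are now easy to include. Write $G=\mathrm{diag}(G',0)$ with $G'$ invertible. The nonzero eigenvalues of $A$ are distributed as those of $U'\sqrt{G'}V$, where $U'$ is the $r\times r$ corner of $U$. By [1], the eigenvalues of $U'$ have density proportional to $|\Delta|^2\prod_j(1-|z_j|^2)^{N-r-1}$. If $G'$ is scalar, this gives $P=Q$.

In general, (8) shows that the pivots of $U'$ are independent, with densities proportional to $t^{r-k}(1-t)^{N-r-1}$. Two successive QR decompositions show that $p$ is obtained from the pivot law for $G'$ by multiplying coordinatewise by these independent variables. The same operation takes the product law $q$ for $G'$ to a product of densities proportional to $t^{r-k}\tilde w(t)$, with $\tilde w$ independent of $k$. For $k=1$ the result is the law of $v^\dagger Gv$, so $\tilde w\propto w$. Applying the same random operation to two laws cannot increase their relative entropy. Hence (10) holds in all cases.

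We turn to the second part of the proof. Concentration bounds for Lipschitz functions of determinantal processes [16] involve the total number of points, whereas we need a bound involving only the number of regions. We obtain one by a semigroup argument of the kind used for Brascamp–Lieb inequalities in [17].

Let $Q$ be any determinantal process whose kernel $K$ is an orthogonal projection of finite rank. Let $W_i\ge7/2$ be a bounded function of the configuration in $D_i$, the sets $D_i$ being disjoint. We shall show that

$$\mathbb E_Q\prod_i\Big(1-\frac1{W_i}\Big)\le\prod_i\Big(1-\frac1{\mathbb E_QW_i}\Big).\tag{21}$$

The process describes the positions of fermions in the Slater state that fills the range of $K$. Write $\langle\cdot\rangle$ for expectation in this state. Restrict the functions in the range of $K$ to each $D_i$ and to the complement of their union. This gives mutually orthogonal finite-dimensional spaces, which we call blocks. The state lies in the Fock space over their sum.

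Compress multiplication by $W_i$ to the Fock space of block $i$. The result $\hat W_i\ge7/2$ is an even operator on that block, with $\langle\hat W_i\rangle=\mathbb E_QW_i$. By the operator Jensen inequality, the compression of $1-1/W_i$ lies between $0$ and $1-\hat W_i^{-1}$. It therefore suffices to prove (21) for even Hermitian block operators, and we drop the hats.

In each block choose an orthonormal basis that diagonalizes the compression of $K$. Let $c_a$ be the corresponding annihilation operators, and put $\lambda_a=K_{aa}$. Let $L_\alpha$ run over all the operators $\sum_b(1-K)_{ab}c_b$ and $(\sum_bK_{ab}c_b)^\dagger$. They annihilate the state. Define

$$\mathcal LX=\frac12\sum_\alpha\Big(L_\alpha^\dagger[X,L_\alpha]+[L_\alpha^\dagger,X]L_\alpha\Big),\qquad\partial_\alpha X=[X,L_\alpha].$$

This is a Lindblad generator, so $e^{\tau\mathcal L}$ is positive and unital [18]. It satisfies $\langle\mathcal LX\rangle=0$. The number of particles and holes, $\mathcal N=\sum_\alpha L_\alpha^\dagger L_\alpha$, obeys $\mathcal L\mathcal N=-\mathcal N$. Hence $e^{\tau\mathcal L}X\to\langle X\rangle$ as $\tau\to\infty$.

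In terms of the $c_a$,

$$2\mathcal LX=\sum_{a,b}(1-K)_{ab}\big(c_a^\dagger[X,c_b]+[c_a^\dagger,X]c_b\big)+\sum_{a,b}K_{ab}\big(c_b[X,c_a^\dagger]+[c_b,X]c_a^\dagger\big).$$

Suppose $X$ is an even operator on one block. The terms with both indices outside that block vanish. Those with exactly one index outside cancel, because odd operators on different blocks anticommute. So $\mathcal L$ preserves the even operators on each block. For Hermitian $X$, direct expansion also gives

$$\mathcal L(XY)=(\mathcal LX)Y+X\mathcal LY+\sum_\alpha(\partial_\alpha X)^\dagger\partial_\alpha Y.\tag{22}$$

Next, let each $x_a$ be an odd operator on the block containing $a$, and set

$$\Gamma(x)=\sum_{a,b}\big[(1-K)_{ab}\,x_a^\dagger x_b+K_{ab}\,x_bx_a^\dagger\big]\ge0.$$

The terms with both indices in the same block add up to $\Gamma_0(x)=\sum_a[(1-\lambda_a)x_a^\dagger x_a+\lambda_ax_ax_a^\dagger]$. With $\sum'$ denoting the sum over pairs in different blocks, anticommutation gives

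$$\Gamma-\Gamma_0=-2\sum\nolimits'K_{ab}\,x_a^\dagger x_b=-2\sum\nolimits'(1-K)_{ab}\,x_bx_a^\dagger.$$

The corresponding unrestricted sums are positive operators. So $\Gamma-\Gamma_0$ is bounded above both by $2\sum_a\lambda_ax_a^\dagger x_a$ and by $2\sum_a(1-\lambda_a)x_ax_a^\dagger$. Hence $\Gamma\le3\Gamma_0$ if $x$ is supported on indices with $\lambda_a\le1/2$, and likewise if it is supported on indices with $\lambda_a>1/2$. Split a general $x$ into these two parts and use $\Gamma(x+x')\le2\Gamma(x)+2\Gamma(x')$. This yields

$$\Gamma(x)\le6\,\Gamma_0(x).\tag{23}$$

Now let $W_i$ evolve by $\dot W_i=\mathcal LW_i$, which preserves the bound $W_i\ge7/2$. Put $f_i=1-W_i^{-1}$ and $f=\prod_if_i$. Applying (22) to $W_i^{-1}W_i=1$ gives

$$\dot f_i=\mathcal Lf_i+\sum_\alpha(\partial_\alpha f_i)^\dagger\,W_i\,\partial_\alpha f_i.$$

Let $Y_{\alpha i}=f_i^{-1/2}(\partial_\alpha f_i)f_i^{-1/2}$. Apply (22) to the product $f$ and average over the orderings of its commuting factors. Since $f_iW_i=W_i-1$, we find

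$$f^{-1/2}(\dot f-\mathcal Lf)f^{-1/2}=\sum_{\alpha,i}Y_{\alpha i}^\dagger(W_i-1)Y_{\alpha i}-\frac12\sum_\alpha\sum_{i\ne j}Y_{\alpha i}^\dagger Y_{\alpha j}.$$

Take $x_a=f_i^{-1/2}[f_i,c_a]f_i^{-1/2}$ for $a$ in block $i$, and $x_a=0$ on the complementary block. The first sum is then at least $\frac52\Gamma_0(x)$. The subtracted term equals $\frac12(\Gamma(x)-\Gamma_0(x))$. By (23) the difference is a positive operator. Thus $\langle f\rangle$ is nondecreasing in $\tau$, and comparing $\tau=0$ with $\tau=\infty$ proves (21).

Let $\varphi_i$ be a function of the configuration in $D_i$ with $|\varphi_i|\le1/10$, and let $\Phi=\sum_i\varphi_i$. Define $W_i$ by $1-1/W_i=\frac78e^{\varphi_i}$, so that $W_i\ge7/2$. The map from $\varphi_i$ to $W_i$ is smooth and increasing, with a Lipschitz inverse. Taylor's formula turns (21) into

$$\ln\mathbb E_Qe^\Phi\le\sum_i\big(\mathbb E_Q\varphi_i+C_0\,\mathrm{Var}_Q\varphi_i\big),\tag{24}$$

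with an absolute constant $C_0$.

It remains to combine the two parts. Deleting one point changes $\Phi$ by at most $1/5$. The variational inequality $\mathbb E_{P^-}\Phi\le\mathcal D(P^-\|Q^-)+\ln\mathbb E_{Q^-}e^\Phi$, together with (9) and (10), gives

$$\mathbb E_P\Phi\le C\ln^4N+\ln\mathbb E_Qe^\Phi.\tag{25}$$

Choose

$$\varphi_i=\varepsilon\,\frac{dP_{D_i}-dQ_{D_i}}{dP_{D_i}+dQ_{D_i}},\qquad\varepsilon=\min\Big(\frac1{10},\frac1{2C_0}\Big).$$

Then $\mathbb E_P\varphi_i-\mathbb E_Q\varphi_i=\varepsilon\chi(D_i)$ and $\mathrm{Var}_Q\varphi_i\le\varepsilon^2\chi(D_i)$. Equations (24) and (25) give $\frac\varepsilon2\sum_i\chi(D_i)\le C\ln^4N$. This proves (6), and with it (7).

Two consequences concern statistics of unboundedly many eigenvalues. First, the number of points of $Q$ in a Borel set is a sum of independent Bernoulli variables, whose means are the eigenvalues of $K$ restricted to that set [19]. By (7), the number of resonances in any Borel subset of the sector has this law up to an error $C\sqrt\theta\ln^2N$. If the error tends to zero and the variance under $Q$ diverges, the count is asymptotically Gaussian, whatever the shape of the set.

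Second, a single realization of $U$ already displays the statistics of $Q$. Let $\bar n$ be the fraction of $m=\lfloor2\pi/\theta\rfloor$ disjoint sectors in which the rotated copy $\mathcal E_i$ of an event $\mathcal E$ occurs. Inequality (25) holds equally with $|\Phi|$ in place of $\Phi$. Apply it with $\varphi_i=\varepsilon(1_{\mathcal E_i}-Q(\mathcal E))$ and $\varepsilon=\ln^2N/\sqrt m$, using $e^{|\Phi|}\le e^\Phi+e^{-\Phi}$ and (24). The result is

$$\mathbb E_P|\bar n-Q(\mathcal E)|\le C\sqrt\theta\,\ln^2N,\tag{26}$$

the case $\varepsilon>1/10$ being trivial.

Finally, we check that (4) contains the known universal limit. Fix $M$ and distinct $T_c<1$, put $g_c=2/T_c-1$, and write $z=(1-y/N)e^{ix/N}$. We have $v^\dagger Gv=1-\sum_cT_c|v_c|^2$, where the $v_c$ are now the components of $v$ in the open channels. The joint density of the variables $N|v_c|^2$ tends to that of independent unit exponentials. For $y>0$ and $k/N\to(1-\lambda)/2$ it follows that

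$$\frac{2w(|z|^2)}N\to e^y\,\psi(y)\prod_c\frac2{T_c},\qquad\frac1{h_k}\to\prod_c\frac{T_c(g_c+\lambda)}2,\qquad\psi(y)=\sum_c\frac{e^{-g_cy}}{\prod_{s\ne c}(g_s-g_c)}.$$

The second limit is uniform in $k$, by dominated convergence and the bound $1-T_c\beta\ge(1-\beta)^{T_c}$ for $0\le\beta\le1$. The sum in (4) becomes a Riemann sum. Up to the factor $e^{i(x-x')/2}$, which cancels in determinants,

$$\frac{K(z,z')}{N^2}\to\frac{\sqrt{\psi(y)\psi(y')}}{4\pi}\int_{-1}^1\prod_{c=1}^M(g_c+\lambda)\;e^{\frac\lambda2[i(x-x')-(y+y')]}\,d\lambda.\tag{27}$$

This is the kernel found in [2,3].

The estimate (7) concerns probabilities of events and does not assert pointwise asymptotics of correlation functions. We do not claim that the power of the logarithm is optimal, and transmission coefficients that approach unity without reaching it are not covered uniformly. Some restriction on $\theta$ is unavoidable: for invertible $G$ the identity $\prod_j|z_j|^2=\det G$ makes $P$ and $Q$ mutually singular on the whole disc.
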